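\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The Book Thickness of 1-Planar Graphs is at Most Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A book embedding orders the vertices of a graph along a line and divides its edges into pages, each free of crossings. A graph is $1$-planar if it has a drawing with at most one crossing per edge. We prove that every $1$-planar graph has a book embedding with six pages. The best published bound known to us is ten. In place of the usual peeling into levels, the proof cuts the graph along Tutte cycles and gives three pages to each side of each cycle.
\end{abstract}

\section{Introduction}

A \emph{book embedding} of a graph consists of a linear order of its vertices and an assignment of its edges to \emph{pages}, such that no two edges of one page have alternating ends. The least possible number of pages is the \emph{book thickness}. Bernhart and Kainen~\cite{BK} showed that two pages suffice exactly for the subgraphs of planar Hamiltonian graphs. These include the planar graphs without separating triangles~\cite{KO}. Yannakakis~\cite{Y89} proved that four pages suffice for all planar graphs, and four are sometimes needed~\cite{four,Y20}.

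A graph is \emph{$1$-planar} if it can be drawn in the plane with at most one crossing on each edge. Bekos, Bruckdorfer, Kaufmann and Raftopoulou~\cite{BBKR} gave the first constant bound for this class, namely $39$ pages. Alam, Brandenburg and Kobourov~\cite{ABK} proposed a construction with $16$ pages. Brandenburg obtained eleven~\cite{Bmap} and then ten~\cite{Bten}. The wider classes of framed graphs and map graphs are treated in~\cite{framed,Bmap}. All these constructions peel the drawing into levels, as Yannakakis does.

Here we show that six pages suffice for every $1$-planar graph (Theorem~\ref{thm:main}). Four pages are enough when the uncrossed edges contain a Hamiltonian cycle~\cite{ABK}. We use a Tutte cycle instead, and give three pages to each of its sides. The vertices missed by the cycle lie inside triangles, and the interior of each triangle is laid out recursively. It may use all six pages internally, as long as the edges leaving it are confined to two or three.

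Some ingredients are known. Placing a subgraph next to one of its boundary vertices comes from~\cite{Y89}, and reserving one page for the edges of a boundary vertex is the device of Ganley and Heath~\cite{GH}. The augmentation of the drawing and the recursion on parallel edges follow~\cite{BBKR,Bten}. The only substantial result that we quote is the Three Edge Lemma~\cite{San,TY}.

\section{Definitions and Tutte Cycles}

\subsection{Triangulated drawings}

The \emph{skeleton} of a $1$-planar drawing is formed by its uncrossed edges. A \emph{kite} is a quadrangular face of the skeleton together with its two crossing diagonals, which are \emph{mates}. A drawing is \emph{triangulated} if every face of its skeleton is a triangle or a kite. Until Section~\ref{sec:multi}, drawings are triangulated and have no parallel edges.

Selecting one diagonal in each kite gives a plane triangulation. We change the selection freely inside the region under discussion. A \emph{disc} is a cycle of this triangulation together with everything drawn inside it. The edges of the cycle are its \emph{sides}. The mate of a crossed side does not belong to the disc, and its end in the disc is the \emph{apex} of that side. The apex is joined to both ends of the side by uncrossed edges. A triangular disc is \emph{empty} if it has no inner vertex. An empty triangle has at most one crossed side. In a nonempty triangle every apex is an inner vertex.

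\begin{lemma}[Three Edge Lemma~\cite{San,TY}]\label{lem:tutte}
Let $K$ be a $2$-connected plane graph with outer cycle $O$. Any three edges of $O$ lie on a cycle $Z$ such that every component of $K-V(Z)$ has at most three neighbors on $Z$, and at most two if it meets $O$.
\end{lemma}

By planarity, the common vertices of $Z$ and $O$ have the same cyclic order on both. A disc is \emph{thin} if, in the skeleton, every component of its inner vertices has at most three neighbors on the boundary. The inside of $Z$ is thin. So is a disc outside $Z$ whose boundary is a subpath of $Z$ and one further vertex, drawn outside $O$, and whose inner vertices belong to $K$.

\begin{lemma}\label{lem:thin}
For a suitable selection of diagonals, the chords of a thin disc divide it into triangles.
\end{lemma}
\begin{proof}
In each kite select a diagonal with both ends on the boundary if possible, and otherwise one with both ends inside if possible. The selected diagonals neither merge inner components nor give them new neighbors. A chordless cycle of length at least four in a triangulation has a connected interior that is adjacent to all its vertices. Thinness excludes this.
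\end{proof}

Let $\Delta=(h,b,c)$ be a nonempty triangle. The neighbors of $c$ in $\Delta$, in their order around $c$, form an uncrossed path $L_c$ from $h$ to $b$. Define $L_b$ from $h$ to $c$ in the same way. Let $t$ be the first vertex of $L_c$ after $h$ that lies on $L_b$. An edge at $b$ can cross an edge at $c$ only in a kite $b\,c\,y_c\,y_b$ on the side $bc$, where $cy_c$ and $by_b$ are uncrossed. Hence one of the following holds.
\begin{itemize}
\item There is such a kite and $t=y_c$. Then $L_c[h,y_c]$, $y_cy_b$ and $L_b[y_b,h]$ form a cycle $O$.
\item No edge at $b$ or $c$ crosses $tb$ or $tc$. Then $L_c[h,t]$ and $L_b[t,h]$ form a cycle $O$, or both are the edge $ht$. The remaining vertices of the two paths lie in the triangle $(t,b,c)$.
\end{itemize}
The part of the skeleton bounded by $O$ is the \emph{core} of $\Delta$. It is $2$-connected, unless it is the edge $ht$.

\subsection{Layouts}

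There are six pages throughout. An edge \emph{spans} the vertices strictly between its ends. A vertex is \emph{$p$-exposed} if no edge on page $p$ spans it. A \emph{layout} is a book embedding in which vertices may also carry half-edges, called \emph{rays}. Each ray has a page, and a vertex with a $p$-ray must be $p$-exposed. We write $U\le W$ if no vertex of $U$ comes after a vertex of $W$.

Layouts can be reversed. They can also be concatenated, possibly identifying the last vertex of one with the first vertex of the next. A new $p$-edge between two $p$-exposed vertices crosses no $p$-edge. So we may join two $p$-rays, or join any set of $p$-rays to the first or to the last vertex, provided that the new edges span no remaining $p$-ray. Conversely, deleting the first vertex turns its edges into rays.

When we lay out a disc without some of its boundary vertices, we use three conventions.
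\begin{itemize}
\item Edges to omitted vertices are represented by rays.
\item The mate of a crossed side is represented by a ray at the apex, called its \emph{stub}.
\item Every uncrossed edge $uv$ of the disc, sides included, receives at least one \emph{lens}. This is a new vertex joined to $u$ and to $v$ on two different pages. Exceptions will be stated.
\end{itemize}
Lenses reserve the space needed in Section~\ref{sec:multi}, and may be ignored on a first reading. They count as neighbors of $u$ and $v$. It does no harm if an edge is drawn twice.

\subsection{Merging the two sides of a path}

Let $A$ be a set of three pages, and call the other pages \emph{foreign}. An \emph{$A$-layout} along a path is a layout with the following properties.
\begin{enumerate}[(i)]
\item The path appears in its own order. Every other vertex lies in a \emph{pocket} or in the \emph{tail}. A pocket is an interval between the ends of the path that lies directly to the left or right of a path vertex, its \emph{host}. A host has at most one pocket on each side. The tail is an interval beyond one end of the path.
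\item All rays are on $A$. Each foreign edge has both ends in the tail, or both in one pocket together with its host. The foreign edges between a pocket and its host share one page.
\item Each pocket has a \emph{cover} $\mu\in A$. None of its vertices has a $\mu$-ray, or a $\mu$-edge to a vertex that is neither in the pocket nor its host.
\end{enumerate}
By permuting the foreign pages within a pocket, we can prescribe the shared page in~(ii). We call it the foreign page of the pocket.

\begin{lemma}\label{lem:merge}
Let $A$ and $B$ be disjoint triples of pages. An $A$-layout and a $B$-layout along subpaths of one path, with no other common vertices, can be merged into a layout.
\end{lemma}
\begin{proof}
Keep the pockets next to their hosts. A tail that falls between two consecutive path vertices goes between the pockets of the one and those of the other. If two pockets lie on the same side of a host, put either one nearer to the host, and let its cover be the foreign page of the farther one.

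A conflict between the two layouts must involve a foreign edge of one of them. Such an edge spans no vertex of the other layout, unless it joins a farther pocket to its host. In that case it spans only the nearer pocket, and (iii) excludes a conflict.
\end{proof}

\section{Six Pages for 1-Planar Graphs}

We first state two lemmas on triangles. In Section~\ref{sec:thin} we derive from them layouts of thin discs, and in Section~\ref{sec:tri} we use those layouts to prove the two lemmas. This is a joint induction on the number of vertices, not counting lenses. A triangle needs only smaller discs. A thin disc needs only triangles that are no larger than itself, and smaller thin discs. Section~\ref{sec:multi} deals with arbitrary $1$-planar graphs.

\subsection{Two layouts of a triangle}

For a triangle $\Delta=(h,b,c)$, let $x$, $y$ and $z$ be the apexes of $hb$, $bc$ and $hc$, respectively. Any reference to the apex of an uncrossed side is to be omitted. The layouts below contain $h$, but not $b$, $c$ or the three sides. We write $N(b)$ for the neighbors of $b$ in the layout other than $h$, and $N_p(b)$ for those joined to $b$ on page $p$.

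\begin{lemma}[End layout]\label{lem:end}
Let $\Delta$ be nonempty. Let $B$ and $C$ be disjoint triples of pages, with distinct $\beta,\xi\in B$ and distinct $\gamma,\zeta\in C$. Then $\Delta$ has a layout with $h$ last in which
\begin{enumerate}[(i)]
\item the edges at $b$ are $\beta$-rays and the edges at $c$ are $\gamma$-rays;
\item the stub of $x$ is on $\xi$ and the stub of $z$ is on $\zeta$;
\item $y$ is exposed on all pages of $B$, and no ray on $B$ precedes it.
\end{enumerate}
Alternatively, the stub of $x$ can be put on $\beta$, with $N(b)\le x$. In this variant the lens of $xb$ may be missing.
\end{lemma}

The stub of $y$ is put on $\beta$ unless we choose another page of $B$. The end layout of an \emph{empty} triangle consists of the lenses of its uncrossed sides followed by $h$. It satisfies (i), and the edges at $h$ avoid $\beta$ and $\gamma$. If $bc$ is crossed, then $y=h$ and we omit the lens of $hb$, so that (iii) holds too.

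Given distinct pages $\alpha,\beta,\gamma,\delta$, a \emph{front layout} of $\Delta$ has $h$ first and satisfies:
\begin{enumerate}[(F1)]
\item The edges at $c$ are $\gamma$-rays, those at $b$ are $\beta$- or $\gamma$-rays, and $N(c)\le N_\gamma(b)$.
\item The stubs are on $\beta$, and $z\le y\le N_\beta(b)\le x$.
\item The edges at $h$ are on $\alpha,\beta,\gamma,\delta$. If $hc$ is uncrossed, they are on $\alpha,\delta$.
\end{enumerate}
In a front layout \emph{aligned at $z$}, the stub of $z$ is on $\gamma$ instead, and $z\le N(c)$. In one \emph{aligned at $y$}, the stub of $y$ is on $\gamma$ instead, and $N(c)\le y$. An aligned apex is dropped from (F2).

With $c$ fixed, we say that $\Delta$ is \emph{blocked at $h$} if $hc$ is crossed, $z$ is an inner vertex, and $zb$ is an edge of $\Delta$ that no edge at $c$ crosses. Exchanging $h$ and $b$ defines \emph{blocked at $b$}.

\begin{lemma}[Front layout]\label{lem:front}
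Let $\Delta$ be nonempty.
\begin{enumerate}[(i)]
\item If $\Delta$ is not blocked at $h$, then it has a front layout. If moreover $hc$ is crossed, it also has one aligned at $z$.
\item If $\Delta$ is blocked at $b$, then it has a front layout aligned at $y$. If moreover $yh$ is uncrossed, it also has an ordinary front layout.
\end{enumerate}
\end{lemma}

\subsection{Thin discs}\label{sec:thin}

A \emph{fan} $(f;v_1,\dots,v_m)$ is a thin disc bounded by an uncrossed path $v_1\cdots v_m$ and the edges $fv_1$ and $fv_m$. For $m=1$ it is a single edge. By Lemma~\ref{lem:thin}, the chords at the \emph{center} $f$ cut the fan into \emph{sectors}. A sector consists of a triangle $(u,u',f)$ and of the thin disc between its \emph{base} $uu'$ and the path from $u$ to $u'$.

The center always plays the role of $c$. A sector is \emph{hard} if its triangle is blocked at both $u$ and $u'$, and the apexes $z$ of $fu$ and $y$ of $fu'$ differ. In that case $zu'$ and $yu$ must cross, so $zy$ is a side of their kite. Thus
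\begin{equation}\label{eq:hard}
\text{a hard sector contains an uncrossed triangle $fzy$ with $z$ and $y$ off the path.}
\end{equation}

Fix $A=\{\varphi,\lambda,\mu\}$. A \emph{sector layout} is an $A$-layout of a sector without $f$, with $u$ first and $u'$ last. In it, all edges at $f$ are $\varphi$-rays, the stubs are on $\lambda$, and the stub of $fu$ does not follow that of $fu'$. In the variant \emph{aligned at $fu'$}, the stub of $fu'$ is on $\varphi$, and no neighbor of $f$ other than $u'$ follows it. Alignment at $fu$ is symmetric. An end of the path is \emph{quiet} if its edges on $A$ and any stub it carries all lie on one page other than $\varphi$, and this page covers its pocket.

\begin{lemma}\label{lem:sector}
\begin{enumerate}[(i)]
\item A sector that is not blocked at $u$ has a sector layout with all pockets to the right of their hosts. If $fu$ is uncrossed, then $u$ is quiet in it.
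\item Every sector that is not hard has a sector layout.
\item If $fu'$ is crossed, there is a sector layout aligned at $fu'$. If the triangle is empty, this layout lacks the lens of $fu$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:fan}
Let $(f;v_1,\dots,v_m)$ be a fan with $fv_1$ uncrossed. It has an $A$-layout without $f$ in which the edges at $f$ are $\varphi$-rays, the stub is on $\lambda$, the tail precedes $v_1$, and no $\varphi$-edge leaves the tail. In addition we can require either of the following.
\begin{enumerate}[(a)]
\item All pockets lie to the right of their hosts, and no $\varphi$-edge ends at $v_1$.
\item The tail is empty if no sector is hard. If $fv_m$ is uncrossed, then $v_m$ is quiet. If $fv_m$ is crossed, then the last sector may be aligned at $fv_m$ if we wish.
\end{enumerate}
In (b), the lens of $fv_1$ may be missing if $m=1$ or if $v_1$ is the aligned apex.
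\end{lemma}

If $fv_m$ is uncrossed there is no stub, so the page on which $v_m$ is quiet can be chosen to be either $\lambda$ or $\mu$.

\begin{proof}[Proof of Lemma~\ref{lem:sector}]
We describe how to \emph{host} the sector at $u$; hosting at $u'$ is symmetric. The disc under the base is a smaller fan $\Phi$ with center $u$. Lay it out by Lemma~\ref{lem:fan}(a), with the edges at $u$ on $\mu$.

Suppose that $\Delta=(u,u',f)$ is nonempty and has a front layout, aligned or not. Take it with $(\alpha,\beta,\gamma)=(\mu,\lambda,\varphi)$ and $\delta$ foreign, and append $\Phi$. If the base is crossed, put the stub of $\Phi$ on $\lambda$ and join it to that of $x$. Then join the rays for $u'$ to the last vertex $u'$, and the $\mu$-rays of $\Phi$ to the first vertex $u$. By (F1) and (F2), no new edge spans a remaining ray of its page. Add $\varphi$-rays at $u$ and $u'$. The interior of $\Delta$ and the tail of $\Phi$ form a pocket of $u$ with cover $\mu$. By (F3), its foreign page is $\delta$, and $u$ is quiet if $fu$ is uncrossed.

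If $\Delta$ is empty, take $u$, then the lenses of $fu$ and $fu'$ where required, and then $\Phi$. The lenses are joined to $u$ on $\mu$ and to $u'$ on $\lambda$, respectively. If the base is crossed, its mate is an edge at $f$, and we put the stub of $\Phi$ on $\varphi$. The stub of a crossed side $fu$ or $fu'$ lies at $u'$ or $u$, so it can take any page. If it lies at $u$, we exchange $\lambda$ and $\mu$ everywhere except on the stub, which makes $u$ quiet. For (iii) we put it on $\varphi$ and omit the lens of $fu$.

It remains to choose the host when $\Delta$ is nonempty. For (i), host at $u$. For (ii), host at an end at which $\Delta$ is not blocked. If there is none, the two apexes coincide and are joined to $u$ by an uncrossed edge, so Lemma~\ref{lem:front}(ii) applies. For (iii), host at $u'$ by Lemma~\ref{lem:front}(i) if $\Delta$ is not blocked at $u'$, and at $u$ by Lemma~\ref{lem:front}(ii) otherwise.
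\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fan}]
For $m=1$ take $v_1$, preceded in (a) by a lens joined to it on $\lambda$. Otherwise add the sectors from left to right. The current layout $L$ ends at the left end $u$ of the next sector. Its only rays are $\varphi$-rays and, if $fu$ is crossed, one stub on $\lambda$. There are two ways to add a sector.

\emph{Appending.} Concatenate $L$ with a sector layout, and join the two stubs of $fu$, if present.

\emph{Spilling.} This applies when the triangle is blocked at $u$. Let $z$ be the apex of $fu$. Take an end layout $L'$ of $(z,u',f)$ with $(\beta,\xi,\gamma)=(\lambda,\mu,\varphi)$. This triangle is nonempty if $zu'$ is crossed. The triangle $(u,u',z)$ and the disc under the base form a sector with center $z$, in which $zu$ is uncrossed. Let $L''$ be its layout from Lemma~\ref{lem:sector}(i), with the edges at $z$ on $\lambda$ and the stub on $\mu$. Concatenate $L'$, $L$ and $L''$, in this order.

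Join $z$, the last vertex of $L'$, to the stub of $L$ and to the $\lambda$-rays of $L''$. Join the rays for $u'$ in $L'$ to $u'$, the last vertex of $L''$. These edges on $\lambda$ enclose those from $z$. By Lemma~\ref{lem:end}(iii) they do not span the stub of $fu'$. Join the two stubs of $zu'$ on $\mu$, and add $\varphi$-rays at $z$ and $u'$. No new edge is on $\varphi$, so all $\varphi$-rays stay exposed. The part $L'$ is added to the tail.

For (a), spill each sector that is blocked at its left end, and append the others by Lemma~\ref{lem:sector}(i). For (b), spill the hard sectors and append the others by Lemma~\ref{lem:sector}(ii). If quietness or alignment is required, append the last sector by the mirror image of Lemma~\ref{lem:sector}(i) or by Lemma~\ref{lem:sector}(iii) instead.
\end{proof}

\paragraph{Anchors.}
Sometimes there is no room for a tail at either end of a fan. Suppose that its path contains an edge $pq$, with $p$ before $q\ne v_m$, such that $fpq$ is an uncrossed triangle and no sector after $q$ is hard. We call $pq$ an \emph{anchor}. Suppose also that the layout on the other side of the path has all pockets to the right of their hosts. Let $P$ be its pocket at $p$ and $\kappa$ the cover of $P$. If there is no such pocket, $\kappa$ is any page of that side.

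Lay out the fan up to $p$ by the mirror image of Lemma~\ref{lem:fan}(b), and the fan from $q$ on by Lemma~\ref{lem:fan}(b). Only the former has a tail. Take an end layout of $(q,p,f)$ with $(\beta,\gamma)=(\kappa,\varphi)$. Merge the two sides, using the order
\[
p,\quad P,\quad \text{the tail},\quad \text{the end layout, which ends at } q,
\]
and join the $\kappa$-rays of the end layout to $p$. The new edges cause no conflict, since no $\kappa$-edge or $\kappa$-ray leaves the tail or $P\cup\{p\}$. The fan now lies between its two end vertices, and the options of Lemma~\ref{lem:fan}(b) are available independently at each end other than $p$.

To obtain an anchor \emph{in} a path of neighbors of $f$, consider the uncrossed triangles $fpq$ with $p$ before $q$ on this path. Choose one with $q$ as late as possible, delete its interior, and prescribe $pq$ in Lemma~\ref{lem:tutte}. By~\eqref{eq:hard}, no later sector is hard. If there is no such triangle, no sector is hard at all.

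\medskip
The next lemma keeps one page free above a chosen vertex.

\begin{lemma}\label{lem:ladder}
Let a thin disc be bounded by an uncrossed path $v_1\cdots v_m$ and the edge $v_1v_m$. Let $w$ be a path vertex and let $\omega,\kappa\in A$. The disc has an $A$-layout without tail in which the stub of $v_1v_m$ is on $\kappa$ and $w$ is $\omega$-exposed. If $w=v_2$, then $v_1$ and $v_2$ are consecutive and all edges at $v_1$ are on $A\setminus\{\omega\}$. For $m=2$ the layout is a single edge without a lens.
\end{lemma}
\begin{proof}
Let $m\ge3$. If $w$ is an end of the path, use Lemma~\ref{lem:fan}(a) with center $v_1$, and put $v_1$ first. The tail becomes a pocket of $v_1$.

Otherwise let $v_1v_kv_m$ be the triangle on $v_1v_m$. By symmetry assume that $w$ lies in $v_2,\dots,v_k$. If $v_1v_m$ is uncrossed, we may assume $\kappa\ne\omega$. Choose $\varphi\in A\setminus\{\kappa,\omega\}$. Lay out the sector with center $v_1$ and base $v_kv_m$, with $\lambda=\kappa$. If both $v_1v_k$ and $v_1v_m$ are crossed, align it at $v_1v_k$; otherwise it is not hard and we use Lemma~\ref{lem:sector}(ii). In either case the stub of $v_1v_k$, if present, is not on $\omega$.

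By induction, lay out the disc on $v_1\cdots v_k$ with its stub on the same page, and put it before the sector. Discard the sector's ray for $v_1v_k$, join the two stubs, and join the remaining rays for $v_1$ to $v_1$. If the joined stubs are on $\varphi$, then by alignment their edge is enclosed by the new edges at $v_1$. No new edge is on $\omega$, and the stub of $v_1v_m$ stays exposed.
\end{proof}

\paragraph{Retracting a sector.}
Let $w$ be a path vertex of a sector with triangle $\Delta=(u,u',f)$. We can make $w$ $\varphi$-exposed by moving the interior of $\Delta$ in front of $u$. Take an end layout of $\Delta$ with $(\beta,\xi,\gamma)=(\lambda,\mu,\varphi)$. Append the disc under the base, laid out by Lemma~\ref{lem:ladder} with $\omega=\varphi$ and $\kappa=\mu$. Join the stubs of the base, join the rays for $u'$ to $u'$, and add $\varphi$-rays at $u$ and $u'$. If $\Delta$ is empty and the base is crossed, take $\kappa=\varphi$ instead, since the mate of the base is then an edge at $f$. If $\Delta$ is nonempty and $fu$ is crossed, its stub can be put on any foreign page $\zeta$.

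A retracted sector can serve as the first sector in the proof of Lemma~\ref{lem:fan}, and its mirror image can be appended as the last one. Lemma~\ref{lem:merge} remains valid as long as nothing is inserted into the end layout of $\Delta$.

\subsection{Proofs of the lemmas on triangles}\label{sec:tri}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
Let $K$ be the skeleton of $\Delta-b$ together with the side $hc$. It is $2$-connected, with outer cycle $L_b+hc$. Let $r$ be the neighbor of $c$ on $L_b$. We apply Lemma~\ref{lem:tutte} to $hc$, $cr$ and a third edge given below. Deleting $c$ from the resulting cycle leaves an uncrossed path from $r$ to $h$, with a fan centered at $c$ on one side and a fan centered at $b$ on the other. The first fan is laid out on $C$ with $(\varphi,\lambda)=(\gamma,\zeta)$. The second is laid out on $B$ with $(\varphi,\lambda)=(\beta,\xi)$, and is aligned at $hb$ for the variant.

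Suppose first that there is no kite on $bc$ inside $\Delta$. The third edge is an anchor for $b$ in $L_b-\{h,c\}$, traversed from $r$, if one exists. Use Lemma~\ref{lem:fan}(a) for $c$. For $b$ use the anchor, or Lemma~\ref{lem:fan}(b) if there is none. After merging, $h$ is last, and only the tail of the fan at $c$ precedes $r$. The rays of this tail and the edges leaving it are on $C$. If $bc$ is crossed, then $y=r$, and (iii) follows.

Suppose now that there is a kite $b\,c\,y_c\,y_b$. Then $bc$ is uncrossed and $r=y_c$. The third edge is $y_cy_b$. The fan at $b$ starts at $y_b$. Lay it out by Lemma~\ref{lem:fan}(b), with its tail between $y_c$ and $y_b$. In the fan at $c$, retract the first sector so that $y_b$ is $\gamma$-exposed. All edges spanning $y_c$ are on $C$. Hence the diagonals $cy_b$ and $by_c$ can be added as a $\gamma$-ray and a $\beta$-ray.

In both cases, if $bc$ is uncrossed, its lens is put first.
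\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:front}(ii)]
The edge $yh$ separates the triangles $\Delta_1=(y,h,c)$ and $\Delta_2=(y,b,h)$. If $yh$ is crossed, then $\Delta_1$ is nonempty. Take an end layout of $\Delta_1$ with $B=\{\alpha,\beta,\delta\}$, the edges at $h$ on $\alpha$, those at $c$ on $\gamma$, and the stub of $hc$ on $\beta$. Follow it by a reversed end layout of $\Delta_2$, with the edges at $b$ and the stub of $hb$ on $\beta$, and the edges at $h$ on $\alpha$. The two layouts share $y$.

If $yh$ is crossed and $\Delta_2$ is nonempty, put both stubs of $yh$ on $\delta$ and join them. If $yh$ is crossed and $\Delta_2$ is empty, the mate of $yh$ is an edge at $b$, and we put its stub in $\Delta_1$ on $\beta$. So $y$ is exposed on $\alpha$ and $\gamma$, and also on $\beta$ if $yh$ is uncrossed. Add $yh$ on $\alpha$, add $yb$ and $yc$ on $\gamma$, and add the stub of $y$ on the required page. If the lens of $yb$ is missing, put it last, joined to $y$ on $\delta$ and to $b$ on $\gamma$. Finally, put $h$ first and join the $\alpha$-rays to it. Then $N(c)\le y\le N_\gamma(b)$, and (F2) follows from Lemma~\ref{lem:end}(iii).
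\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:front}(i)]
Let $x'$ be the neighbor of $h$ on $L_b$. If the core does not end in a kite on $bc$, let $t^-$ and $t^+$ be the predecessors of $t$ on $L_c$ and $L_b$. In that case $t^-=h$ implies that $hc$ is uncrossed, because $\Delta$ is not blocked at $h$. We apply Lemma~\ref{lem:tutte} to the core, prescribing $hx'$ and the following edges.
\begin{enumerate}[C.1:]
\item The core ends at $t$, and $ct^-$ is uncrossed. Prescribe $t^-t$ and $tt^+$.
\item The core ends at $t$, and $ct^-$ is crossed. Its mate is $ot$, where $o$ precedes $t^-$ on $L_c$, and $ct$ is uncrossed. Prescribe $tt^+$ and an anchor for $c$ in $L_c[h,t]-\{h,t\}$, traversed backwards. If there is no anchor, prescribe $ot^-$ in its place.
\item The core ends in a kite $b\,c\,y_c\,y_b$. Prescribe $y_cy_b$ and, if one exists, an anchor for $c$ in $L_c[h,y_c]-h$.
\end{enumerate}
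Write the resulting cycle as $h,v_1,\dots,v_m=x'$, and place its vertices in this order. If the core is the edge $ht$, we are in C.1 and take $m=1$. Let $A=\{\beta,\gamma,\delta\}$, and let $A'\ni\alpha$ consist of the other pages. We lay out three parts and merge them by Lemma~\ref{lem:merge}.

\emph{The inside of the cycle.} This is a fan with center $h$. Lay it out on $A'$ by Lemma~\ref{lem:fan}(a) with $\varphi=\alpha$, taking the mirror image in C.2. In C.1 and C.3, its tail is treated as the farther pocket of $h$, with cover $\alpha$. In each case the pockets face the way that the anchor requires.

\emph{The part at $c$.} This is the fan with center $c$ along the cycle from $h$ to a vertex $w$. Here $w=t^-$ in C.1 and $w=y_c$ in C.3. In C.2, $w=t$ if there is an anchor, and $w=o$ otherwise. Lay the fan out on $A$ with $\varphi=\gamma$. If $hc$ is crossed, put its stub on $\beta$ or align it, as required. Otherwise make $h$ quiet on $\delta$. The pocket of $h$ gets the foreign page $\alpha$.

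If there is an anchor, use it, and in C.2 make $t$ quiet on $\delta$. If there is none, use the mirror image of Lemma~\ref{lem:fan}(b). A tail then occurs only in C.1, between $t^-$ and $t$. Add a lens of $cw$, joined to $w$ on $\delta$, after the pockets of $w$ and before any tail. In C.2 without an anchor, also add the sector with the empty triangle $(t^-,t,c)$, with $t$ quiet on $\delta$, and draw $ot$ on $\delta$.

\emph{The part at $b$.} This is the fan with center $b$ along the cycle from a vertex $w'$ to $x'$. In C.3, $w'=y_b$. Otherwise $w'=t$ if $tb$ is uncrossed, and $w'=t^+$ if $tb$ is crossed. The part is absent if $w'=h$. Apply Lemma~\ref{lem:ladder} on $A$ to the path $b,w',\dots,x'$, with $w'$ as the chosen vertex and $\omega=\kappa=\delta$, and then delete $b$. The edges at $b$ become $\beta$- and $\gamma$-rays. If $bx'$ is crossed, its mate is an edge at $h$, and it is represented by a $\delta$-ray.

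\smallskip
Next we fill the space between the parts at $c$ and at $b$. In C.3, the vertices $y_c$ and $y_b$ are ends of these parts, so they are exposed on $A$. Add $by_c$ as a $\beta$-ray and $cy_b$ as a $\gamma$-ray, and put the lens of $bc$ directly before $y_b$.

In C.1 and C.2, insert an end layout $E$ of $(t,b,c)$, with the pages $\beta$ and $\gamma$, as an interval ending at $t$. Add $tb$ and $tc$ as $\gamma$-rays if they are not yet present. It remains to check that the rays of $E$ are exposed, and to draw the mates of $tc$ and $tb$. These join $t^-$ and $t^+$, respectively, to inner vertices of $(t,b,c)$.

\emph{Case C.1.} There is no pocket to the left of $t$, and only edges on $A'$ pass over $E$. Let $\zeta$ be the cover of the inside pocket of $t^-$, or $\zeta=\alpha$ if there is no such pocket. Join the stub of $tc$ to $t^-$ on $\zeta$. Outside $E$, this edge spans only that pocket, a lens, and the tail of the part at $c$. So it causes no conflict, just as for an anchor. Let $\xi=\delta$. If $tb$ is crossed, no edge on $A$ of the parts at $b$ and $c$ ends at $t$ or spans it. A foreign edge of the inside pocket of $t$ lies between $t$ and $t^+$. Hence the stub of $tb$ can be joined to $t^+$. If $t^+=h$, we keep it as a $\delta$-ray for now.

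\emph{Case C.2.} The pockets to the left of $t$ are put before $E$, with the inside pocket farther from $t$. Give the inside pocket the foreign page $\delta$, and the other pocket a foreign page different from $\alpha$. Since $t$ is quiet on $\delta$ in the part at $c$, no edge on $\beta$ or $\gamma$ passes over $E$. The edge $tc$ is uncrossed. Suppose that $tb$ is crossed.
\begin{itemize}
\item If $t^+\ne h$, take for $E$ the variant of Lemma~\ref{lem:end}, and let $\tilde x$ be the apex of $tb$. Join $\tilde x$ to $t^+$ on $\beta$. This edge spans no $\beta$-ray, because the rays at $t$ are on $\gamma$. Put a lens of $\tilde xb$ directly after $t$, joined to $\tilde x$ on $\beta$ and to $b$ on $\gamma$.
\item If $t^+=h$, let $\xi=\alpha$. Now $t=v_m$, so by the mirrored Lemma~\ref{lem:fan}(a), no inside edge on $\alpha$ ends at $t$ or spans it. The stub is therefore a valid $\alpha$-ray.
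\end{itemize}

If $x'b$ is uncrossed, append its lens at the right end, joined to $x'$ on $\delta$ and to $b$ on $\gamma$. If $hb$ is uncrossed, append its lens after that, with rays on $\alpha$ and $\beta$. Otherwise $x=x'$. This vertex is $\beta$-exposed and no $\beta$-ray follows it, so we put its stub on $\beta$. All rays on $\alpha$ and $\delta$ now represent edges at $h$, and we join them to the first vertex $h$.

Every neighbor of $c$ lies at or before $t$ (before or at $y_b$ in C.3), and every vertex of $N_\gamma(b)$ lies at or after it. This gives (F1). The apex $z$ lies in the part at $c$, which precedes $y$ and does not extend beyond any neighbor of $b$. Together with Lemma~\ref{lem:end}(iii) for $E$, this gives (F2). Alignment at $z$ and (F3) follow from the choices made at $h$ in the part at $c$.
\end{proof}

\subsection{Coping with parallel edges}\label{sec:multi}

We now allow parallel edges, provided that they are uncrossed. A \emph{digon} is a disc bounded by two parallel edges, and their ends $b$ and $c$ are its \emph{poles}. A \emph{digon layout} is a layout of its inner vertices in which the edges at $b$ are $\beta$-rays and the edges at $c$ are $\gamma$-rays, for given pages $\beta\ne\gamma$.

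\begin{lemma}\label{lem:digon}
A triangulated digon whose only parallel edges are its sides has a digon layout with a lens for every inner uncrossed edge.
\end{lemma}
\begin{proof}
Suppose that $b$ and $c$ have a common neighbor $t$ such that no edge at a pole crosses $tb$ or $tc$. Then the digon consists of two triangles $(t,b,c)$. Concatenate an end layout of one with a reversed end layout of the other. Join their stubs on $\xi$ and on $\zeta$, and add the two rays at $t$.

Otherwise the two sides lie in kites $b\,c\,y_c\,y_b$ and $b\,c\,y'_c\,y'_b$, as in the W-configuration of Thomassen~\cite{Tho}. The four vertices $y_c,y_b,y'_c,y'_b$ are distinct, and they are the only common neighbors of the poles. There are three cases.

\emph{Case 1: some pole, say $b$, lies in no uncrossed triangle.} The triangle $(y'_b,b,c)$ that contains all other inner vertices is not blocked at $y'_b$, and it falls under C.3 above. By~\eqref{eq:hard}, the part at $b$ has no hard sector. So we can lay that part out by Lemma~\ref{lem:fan}(b), with $(\varphi,\lambda)=(\beta,\delta)$, in place of Lemma~\ref{lem:ladder}. We also join the lens of $x'b$ to $b$ on $\beta$. Now all edges at $b$ are on $\beta$, including $by'_c$, which is the stub of $z$. Add the two rays at the first vertex $y'_b$.

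\emph{Case 2: Case 1 fails, and $y_c$ is adjacent to some $w\in\{y'_b,y'_c\}$.} Take an end layout of $(w,b,y_c)$, followed by a reversed end layout of $(w,c,y_c)$. In both, let $B$ contain $\beta$ and $\gamma$, and give the pole its own page. Put the edges at $y_c$ on a page of $C$, and join the stubs of $wy_c$ on another page of $C$. This is possible because both triangles are nonempty if $wy_c$ is crossed. Indeed, the first contains $y_b$, and if the second were empty, $c$ would lie in three kites and in no uncrossed triangle.

The mates of the crossed sides among $by_c$, $bw$ and $cw$ are edges at the opposite pole. Lemma~\ref{lem:end} lets us put their stubs on the page of that pole, since it belongs to $B$. Put $y_c$ first, join its rays to it, and add the edge $wy_c$ on their page. Finally add the rays to the poles at $y_c$ and $w$.

\emph{Case 3: $y_c$ is adjacent to neither $y'_b$ nor $y'_c$.} Delete $b$ from the skeleton and contract the outer edge $y'_by'_c$. The result is $2$-connected. Apply Lemma~\ref{lem:tutte} to $cy_c$, $y_cy_b$ and $cy'_c$. This gives an uncrossed path $y_c,y_b,\dots,s$ with $s\in\{y'_b,y'_c\}$ that avoids the other vertex $s'$ of this pair. Let $f$ be the pole with $fs'$ uncrossed, and $f'$ the other pole. On the side of $f'$ we have a fan ending at $s$. On the side of $f$, extend the path by $ss'$. Every inner component on that side has at most three neighbors on the boundary, if $s$ and $s'$ count as one. As in Lemma~\ref{lem:thin}, the chords divide that side into triangles and at most one quadrilateral $Q$. This quadrilateral has the side $ss'$ and contains neither of its diagonals.

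We lay out the two sides on complementary triples, treating the end $y_c,y_b$ as in the proof of Lemma~\ref{lem:end}. Thus the first sector at $c$ is retracted, and both tails lie at that end. We also retract the last sector at $f$, as follows. By the assumption of this case, the two retracted sectors are different.

If $Q=(f,s',s,v)$, then the side of $f$ is a fan ending at $s$. Its last triangle $(s,v,f)$ has the crossed side $fs$, with apex $s'$. Retract this sector and put that stub on the page of $f'$. It represents the edge $f's'$.

If $Q=(s',s,v,v')$ with $v,v'\ne f$, we first reroute the path through $Q$. The neighbors of $v$ and of $v'$ in $Q$ form two uncrossed paths, starting at $s$ and $s'$. Together with $ss'$ they bound a core, exactly as in a triangle. It ends at a common neighbor $t$ of $v$ and $v'$, or in a kite on $vv'$. Apply Lemma~\ref{lem:tutte} to this core, prescribing $ss'$ and an outer edge at $t$, or the edge of the core on that kite. Replace $ss'$ in the path by the rest $R$ of this cycle. Both discs into which $R$ cuts $Q$ are thin. Lay out the one between $R$ and $ss'$ by Lemma~\ref{lem:ladder}, on the triple of $f'$. Divide the other into triangles by Lemma~\ref{lem:thin}, keeping the chords outside $Q$.

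After this rerouting, or if $Q$ does not exist, the side of $f$ is a fan ending at $s'$ whose last sector contains $s$. Retract that sector so that $s$ is exposed on the page of $f$. The vertex $s'$ is exposed on the page of $f'$. So $fs$ and $f's'$ can be added as rays.
\end{proof}

\begin{theorem}\label{thm:main}
Every $1$-planar graph has a book embedding with six pages.
\end{theorem}
\begin{proof}
Take a $1$-planar drawing in which adjacent edges do not cross. Around each crossing, draw four new uncrossed edges that form a kite, even if parallel edges arise. Delete each crossed edge that has an uncrossed parallel copy. Fill all other faces with triangles, using new vertices and edges at new vertices. The result is a triangulated drawing of a supergraph, in which only uncrossed edges have parallel copies. Doubling one uncrossed edge turns the whole drawing into a digon.

We show that every digon has a digon layout, by induction on its number of inner vertices. Lenses are no longer required. If an inner edge joins the poles, concatenate the layouts of the two smaller digons. Otherwise, replace each maximal inner digon by a single edge $uv$. These digons have disjoint interiors, and Lemma~\ref{lem:digon} applies to what remains. The lens of $uv$ is joined to $u$ and $v$ on two different pages. By induction, the removed digon has a layout with its rays on these two pages. Substitute this layout for the lens, and let its rays follow the two edges or rays of the lens. This creates no crossing. Delete the unused lenses.

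Finally, take a digon layout of the whole drawing and append its poles $b$ and $c$. Join the $\beta$-rays to $b$ and the $\gamma$-rays to $c$, and put $bc$ on any page.
\end{proof}

\section{Conclusions and Open Problems}

The largest book thickness of a $1$-planar graph is now known to be four, five or six. We have not determined which. Our construction uses three pages on each side of a Tutte cycle, so a bound of five along these lines would require the two sides to share a page. In the other direction, we know of no $1$-planar graph that needs five pages. Both questions are also open for optimal $1$-planar graphs. It would be interesting to know whether Tutte cycles improve the bounds of~\cite{framed,Bmap} for framed graphs with larger faces.

\end{document}
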